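\documentclass[10pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\RR}{\mathrm{RR}}
\newcommand{\tsr}{\mathrm{tsr}}
\newcommand{\her}{\mathrm{her}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\ep}{\varepsilon}

\theoremstyle{definition}
\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{cor}[lma]{Corollary}
\newtheorem{prop}[lma]{Proposition}
\newtheorem{df}[lma]{Definition}
\newtheorem{eg}[lma]{Example}
\newtheorem{pbm}[lma]{Problem}
\newtheorem{nota}[lma]{Notation}
\numberwithin{equation}{section}

\begin{document}

\title[Real rank and the weak tracial Rokhlin property]{Real rank and the weak tracial Rokhlin property for finite group actions on simple C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a finite group $G$ act on a simple C*-algebra $A$ by an action $\alpha$ with the weak tracial Rokhlin property. We prove that the real rank of the fixed point algebra is at most that of $A$, and that the real rank of the crossed product is at most that of $M_{|G|}(A)$. In particular, both algebras have real rank zero when $A$ does. The algebra $A$ need not be unital, separable, nuclear or finite, and no comparison or stable rank hypothesis is imposed. We also show that if $A$ has stable rank $n\geq 2$, then the fixed point algebra has stable rank at most $n$ and the crossed product has stable rank at most $\lceil (n-1)/|G|\rceil+1$. The main tool is a perturbation lemma which frees a small part of the rows of a left invertible column over a simple C*-algebra.
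\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The stable rank of Rieffel \cite{Ri83} and the real rank of Brown and Pedersen \cite{BP91} can go up when one takes a crossed product by a finite group. For the stable rank this was shown by Blackadar \cite{Bl90}. For the real rank it happens even among simple algebras: Elliott \cite[Example~9]{El93} found an outer action of $\Z/2\Z$ on a simple C*-algebra of real rank zero whose crossed product has positive real rank. A freeness condition stronger than outerness is therefore needed.

Under the Rokhlin property \cite{Iz04}, neither rank increases on passing to the fixed point algebra; see \cite{OP12, Ga17}. That property is very restrictive, and Phillips \cite{Ph11} introduced the tracial Rokhlin property, in which the projections of a tower may leave a small remainder (\cite{Ph09} surveys these notions). Archey \cite{Ar11} proved that it preserves real rank zero for stably finite simple unital algebras in which traces determine the order on projections. Further results on real rank zero and stable rank one for towers of projections were obtained by Wang \cite{Wa12}.

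The version that is available in the greatest generality has towers of positive contractions \cite{MS12, HO13}. We use the formulation of Forough and Golestani, which makes sense without a unit and agrees with the usual one when there is a unit \cite[Proposition~3.8]{FG20}.

\begin{df}[\cite{FG20}, Definition~3.1]\label{df_wtrp}
An action $\alpha$ of a finite group $G$ on a simple C*-algebra $A$ has the \emph{weak tracial Rokhlin property} if the following is true. Given a finite set $F\subseteq A$, a number $\ep>0$, and $x,y\in A_+$ with $\|x\|=1$, one can find pairwise orthogonal positive contractions $f_g\in A$, $g\in G$, whose sum we denote by $f$, such that
\begin{enumerate}
\item $\|[f_g,a]\|<\ep$ for $a\in F$ and $g\in G$;
\item $\|\alpha_g(f_h)-f_{gh}\|<\ep$ for $g,h\in G$;
\item $(y(1-f)y-\ep)_+\precsim_A x$;
\item $\|fxf\|>1-\ep$.
\end{enumerate}
\end{df}

The permanence problem for the real rank is the following.

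\begin{pbm}\label{pbm_main}
Let $\alpha$ be a finite group action with the weak tracial Rokhlin property on a simple C*-algebra $A$. If $A$ has real rank zero, do $A^\alpha$ and $A\rtimes_\alpha G$ have real rank zero? More generally, is $\RR(A^\alpha)\leq\RR(A)$?
\end{pbm}

The partial answers that we know of concern real rank zero, and they require additional regularity. One approach is to replace the contractions $f_g$ by approximately central projections. This can be done when $A$ has tracial rank zero \cite[Theorem~3.11]{FG20}, and under a more general condition of Fang and Wang \cite{FW23} which also covers Kirchberg algebras. Another approach is to absorb the remainder by comparison. Elliott, Li, Niu and Wang \cite{ELNW26} showed that real rank zero survives weak tracial approximation in simple unital C*-algebras with strict comparison. Real rank zero alone supplies neither of these tools. For the higher values of the real rank we know of no earlier result, even for the tracial Rokhlin property.

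We answer both questions of Problem~\ref{pbm_main} affirmatively (see Theorems~\ref{thm_rr}, \ref{thm_rr0} and \ref{thm_cross}).

\begin{thm}\label{thm_intro_rr}
Let $\alpha\colon G\to\Aut(A)$ be an action of a finite group on a simple C*-algebra. If $\alpha$ has the weak tracial Rokhlin property, then
\[
\RR(A^\alpha)\leq\RR(A)\qquad\text{and}\qquad \RR(A\rtimes_\alpha G)\leq \RR(M_{|G|}(A)).
\]
In particular, if $A$ has real rank zero, then so do $A^\alpha$ and $A\rtimes_\alpha G$.
\end{thm}

Asadi-Vasfi, Golestani and Phillips \cite{AGP21} proved, for stably finite unital $A$, that such an action does not increase the radius of comparison of the fixed point algebra and divides that of the crossed product by at least $|G|$. Our method gives a counterpart for the stable rank (see Theorems~\ref{thm_tsr} and \ref{thm_cross}).

\begin{thm}\label{thm_intro_tsr}
Let $\alpha$ be as in Theorem~\ref{thm_intro_rr}, and let $n\geq 2$ be an integer with $\tsr(A)\leq n$. Then
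\[
\tsr(A^\alpha)\leq n\qquad\text{and}\qquad \tsr(A\rtimes_\alpha G)\leq\Big\lceil\frac{n-1}{|G|}\Big\rceil+1 .
\]
\end{thm}

The case $n=1$ is not treated here: when $A$ has stable rank one, the theorem gives only the bound two. Example~\ref{eg_vill} shows that the first estimate is attained for every $n\geq3$, and that the algebras in these theorems can have arbitrarily large real rank.

Let us describe the proof. Given a tuple $b$ over $A^\alpha$, we approximate it by a left invertible tuple $a$ over $A$, and place the translates of $a$ on the levels of a tower. This gives an invariant tuple which is left invertible away from the remainder. To take care of the remainder, we move it into a part of the rows which $a$ does not use. When $A$ has real rank zero, such a part can be set aside in advance, since real rank zero passes to corners. Bounds on the higher ranks do not pass to corners, so in general the part has to be found after $a$ has been chosen, and it has to be invariant. Proposition~\ref{prop_rows} shows that an arbitrarily small self-adjoint perturbation of $a$ makes this possible. We have no control over the size of the part that is freed. This does no harm, because the tower is chosen last.

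\section{Cuntz subequivalence and left invertible columns}\label{sec_pre}

In this section we fix notation, recall some standard facts, and prove the perturbation result mentioned above. No group action is involved.

\begin{nota}
Let $D$ be a C*-algebra.
\begin{enumerate}
\item We put $D^\sim=D$ if $D$ has a unit. Otherwise $D^\sim$ is the unitization of $D$. In both cases $D$ is an essential ideal of $D^\sim$.
\item For $a\in D_+$ we write $\her_D(a)=\overline{aDa}$. Cuntz subequivalence of positive matrices over $D$ is denoted by $\precsim_D$.
\item We write $D_\infty=\ell^\infty(\N,D)/c_0(\N,D)$, and regard $D$ as a subalgebra of $D_\infty$.
\item A positive contraction $e\in D$ is a \emph{local unit} in $D$ if $ed=d$ for some nonzero $d\in D_+$.
\item For $j=0,1,2$, let $\kappa_j\colon[0,1]\to[0,1]$ be $0$ on $[0,\frac{j+1}{5}]$, be $1$ on $[\frac{j+2}{5},1]$, and be linear in between. Then $\kappa_0\kappa_1=\kappa_1$ and $\kappa_1\kappa_2=\kappa_2$. So $\kappa_0(w)$ and $\kappa_1(w)$ are local units whenever $w$ is positive and of norm one.
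\item $\Col_n(D)=M_{n,1}(D)$ is the space of columns $t=(t_1,\dots,t_n)$, with norm $\|t^*t\|^{1/2}$. We call a column \emph{self-adjoint} if all its entries are self-adjoint.
\end{enumerate}
\end{nota}

A column $t$ over a unital C*-algebra is left invertible if and only if $t^*t$ is invertible, and this happens if and only if the left ideal generated by the entries of $t$ contains $1$. If $t^*t\geq\gamma^2$ with $\gamma>0$, then every column at distance less than $\gamma$ from $t$ is left invertible. By definition, $\tsr(D)\leq n$ if the left invertible columns are dense in $\Col_n(D^\sim)$, and $\RR(D)\leq n-1$ if the left invertible self-adjoint columns are dense in the self-adjoint part of $\Col_n(D^\sim)$.

The first lemma is standard; see \cite[Lemma~2.2]{KR02} and \cite[Proposition~2.4]{Ro92}.

\begin{lma}\label{lem_cuntz}
Let $D$ be a C*-algebra, let $b\in D_+$, and let $\ep>0$.
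\begin{enumerate}
\item\label{lem_cuntz_1} If $a\in D_+$ and $\|a-b\|<\ep$, then $(a-\ep)_+\precsim_D b$.
\item\label{lem_cuntz_2} If $a\in M_n(D)_+$ and $a\precsim_D b$, then there is $v\in M_{1,n}(D)$ with $v^*v=(a-\ep)_+$ and $vv^*\in\her_D(b)$.
\end{enumerate}
\end{lma}

The next one is also well known; compare \cite[Section~2]{Ph14}.

\begin{lma}\label{lem_simple}
Let $D$ be a simple C*-algebra and let $a,b\in D_+$ be nonzero.
\begin{enumerate}
\item\label{lem_simple_1} There is a nonzero positive $c\in\her_D(b)$ with $c\precsim_D a$.
\item\label{lem_simple_2} If $D$ is nonelementary, then for every $m$ there are $m$ pairwise orthogonal local units in $\her_D(b)$.
\end{enumerate}
\end{lma}

\begin{proof}
For \eqref{lem_simple_1}, choose $s\in D$ with $asb\neq0$ and take $c=bs^*a^2sb$. For \eqref{lem_simple_2}, note that $\her_D(b)$ is infinite dimensional. So it contains a positive element with infinite spectrum, to which we apply functional calculus.
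\end{proof}

We collect three elementary facts about columns.

\begin{lma}\label{lem_col}
Let $D$ be a nonzero C*-algebra and let $b\in\Col_n(D^\sim)$.
\begin{enumerate}
\item\label{lem_col_1} Let $n\geq2$. If $b$ is self-adjoint, or if $\tsr(D)<\infty$, then $b$ is not right invertible.
\item\label{lem_col_2} Suppose that $D$ is nonunital and that the scalar part of $b$ is nonzero. If $b$ is a limit of left invertible columns, then it is a limit of left invertible columns $a$ with $a-b\in\Col_n(D)$. The same is true within the self-adjoint columns.
\item\label{lem_col_3} If there is a left invertible $c\in\Col_n((D^\sim)_\infty)$ with $\|c-b\|<\ep$, then there is such a column over $D^\sim$. It can be taken self-adjoint if $c$ is.
\end{enumerate}
\end{lma}

\begin{proof}
\eqref{lem_col_1} Suppose that $b_il_j=\delta_{ij}$ for some $l_1,\dots,l_n\in D^\sim$. If $b_1$ is self-adjoint, then it is invertible, so $l_2=0$. This contradicts $b_2l_2=1$. In general, $bb^*$ is invertible, and the adjoints of the entries of $(bb^*)^{-1/2}b$ are isometries with orthogonal ranges. Hence $\tsr(D)=\infty$ by \cite[Proposition~6.5]{Ri83}.

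\eqref{lem_col_2} Let $a^{(k)}\to b$ be left invertible, and let $\lambda_k\to\lambda\neq0$ be the scalar parts. For large $k$ the scalar matrices $U_k=1+\|\lambda_k\|^{-2}(\lambda-\lambda_k)\lambda_k^*$ are invertible. They tend to $1$ and satisfy $U_k\lambda_k=\lambda$. In the self-adjoint case they are real. So the columns $U_ka^{(k)}$ have the required properties.

\eqref{lem_col_3} Take a late term of a representing sequence for $c$, chosen self-adjoint if $c$ is.
\end{proof}

\begin{df}
Let $A$ be a simple C*-algebra. A nonzero C*-subalgebra $C\subseteq M_n(A)$ is \emph{fine} if it is simple and nonelementary, and for each nonzero $x\in A_+$ there is a nonzero $w\in C_+$ with $w\precsim_A x$.
\end{df}

By Lemma~\ref{lem_simple}\eqref{lem_simple_1}, the element $w$ can then be found in any prescribed nonzero hereditary subalgebra of $C$.

The following proposition is the key step. The perturbation copies the rows $Rt$ into the cokernel of $t$, after which they can be discarded. A pigeonhole argument chooses $R$ so that the extra terms needed for self-adjointness are harmless.

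\begin{prop}\label{prop_rows}
Let $A$ be a simple C*-algebra, let $C\subseteq M_n(A)$ be a fine subalgebra, and let $\ep>0$. Suppose that $t\in\Col_n(A^\sim)$ is left invertible but not right invertible. Then there are a column $t'\in\Col_n(A^\sim)$ and a local unit $R$ in $C$ such that
\begin{enumerate}
\item $t'-t$ is a self-adjoint column over $A$, and $\|t'-t\|<\ep$;
\item $(1-R)t'$ is left invertible.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $\gamma>0$ with $t^*t\geq\gamma^2$, and note that $\gamma\leq\|t\|$. The projection $P=1-t(t^*t)^{-1}t^*\in M_n(A^\sim)$ is nonzero, because $t$ is not right invertible. So there is a column $x\in P\,\Col_n(A)$ with $\|x\|=1$. Since $Pt=0$, we have
\begin{equation}\label{eq_coker}
x^*t=0 .
\end{equation}
Choose $\delta>0$, then $\theta\in(0,1)$, and then $m\in\N$, such that
\begin{gather}
\delta(1+\sqrt n)\|t\|<\min\{\ep,\gamma/2\},\label{eq_delta}\\
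\theta\|t\|+n\sqrt\theta+2\delta^{-1}\|t\|\sqrt\theta<\gamma/2,\label{eq_theta}
\end{gather}
and $m\theta>1+\|t\|^2$.

Let $S_1,\dots,S_m$ be pairwise orthogonal local units in $C$, and put
\[
h_j=x^*S_j^2x+\sum_{i=1}^n x_i^*t^*S_j^2tx_i\in A_+ .
\]
Since $\sum_jS_j^2\leq1$, we have $\sum_jh_j\leq(1+\|t\|^2)x^*x$. Take a state $\varphi$ of $A$ with $\varphi(x^*x)=1$. There is an index $j$, which we now fix, with $\varphi(h_j)<\theta$. It follows that
\[
d=\big(x^*x-h_j-(1-\theta)\big)_+
\]
is a nonzero element of $A$.

Because $C$ is fine and $S_j$ is a local unit, there is $w\in C_+$ with $\|w\|=1$, $S_jw=w$ and $w\precsim_A d$. Put $R=\kappa_1(w)$. This is a local unit in $C$, and $RS_j=R$. Apply Lemma~\ref{lem_cuntz}\eqref{lem_cuntz_2} to $w$ and $d$ with tolerance $1/10$, and multiply the resulting row on the right by a suitable continuous function of $w$. We obtain a contraction $v\in M_{1,n}(A)$ with
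\[
v^*v=\kappa_0(w)\qquad\text{and}\qquad vv^*\in\her_A(d).
\]
In particular, $v^*vR=R$. The negative part of $x^*x-h_j-(1-\theta)$ annihilates $v$, so
\[
v^*(1-x^*x)v+v^*h_jv\leq\theta\, v^*v .
\]
Both terms on the left are positive. Therefore
\begin{equation}\label{eq_small}
\|v^*x^*xv-v^*v\|\leq\theta,\qquad \|Rxv\|\leq\sqrt\theta,\qquad \|Rtx_iv\|\leq\sqrt\theta\quad(1\leq i\leq n).
\end{equation}

Put $s=vRt\in A$, and define a self-adjoint column $W$ over $A$ by
\[
W_i=x_is+s^*x_i^*\qquad(1\leq i\leq n).
\]
Then $\|W\|\leq(1+\sqrt n)\|t\|$. Set $t'=t+\delta W$. By \eqref{eq_delta}, part (1) holds and $\|t'\|\leq2\|t\|$. We have
\[
v^*x^*W=v^*x^*xvRt+\sum_{i=1}^n(sx_iv)^*x_i^* ,
\]
so \eqref{eq_small} gives
\begin{equation}\label{eq_copy}
\|v^*x^*W-Rt\|\leq\theta\|t\|+n\sqrt\theta .
\end{equation}
Let $N=1+\delta^{-1}v^*x^*\in M_n(A^\sim)$. By \eqref{eq_coker} we have $v^*x^*t'=\delta v^*x^*W$, and hence
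\[
N(1-R)t'-t=\delta(1-R)W+(v^*x^*W-Rt)-\delta^{-1}(Rxv)^*t' .
\]
The first term has norm less than $\gamma/2$, by \eqref{eq_delta}. The other two together have norm less than $\gamma/2$, by \eqref{eq_copy}, \eqref{eq_small} and \eqref{eq_theta}. So $N(1-R)t'$ is left invertible, and therefore so is $(1-R)t'$.
\end{proof}

\section{The weak tracial Rokhlin property}\label{sec_wtrp}

In this section we show that the remainder of a tower can be made small inside the fixed point algebra, and we use this to turn columns over $A$ into invariant columns. The theorems of the introduction are obvious for the trivial group and for the zero algebra, so we exclude these cases.

\begin{nota}\label{nota_standing}
In this section and the next, $G$ is a nontrivial finite group, $A$ is a nonzero simple C*-algebra, $\alpha\colon G\to\Aut(A)$ has the weak tracial Rokhlin property, and $B=A^\alpha$. The actions induced on $A^\sim$, on sequence algebras and on columns are also called $\alpha$.
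\end{nota}

By \cite[Proposition~3.2 and Corollary~3.3]{FG20}, $\alpha$ is pointwise outer, $A\rtimes_\alpha G$ is simple, and $B$ is isomorphic to a full corner of $A\rtimes_\alpha G$. So $B$ is simple. An elementary C*-algebra has no outer automorphisms, so $A$ is nonelementary. Since $A\subseteq A\rtimes_\alpha G$, the crossed product and $B$ are nonelementary too.

Averaging over $G$ shows that $B$ contains an approximate identity of $A$ and that $(A_\infty)^\alpha=B_\infty$. In particular, $B$ is unital exactly when $A$ is, and $B^\sim$ is a unital subalgebra of $A^\sim$.

\begin{lma}\label{lem_fine}
For every $n\in\N$, the following subalgebras of $M_n(A)$ are fine:
\begin{enumerate}
\item every nonzero hereditary subalgebra of $M_n(B)$;
\item $C_0\otimes1_n$, for every nonzero hereditary subalgebra $C_0$ of $B$.
\end{enumerate}
\end{lma}

\begin{proof}
These algebras are simple and nonelementary. Let $x\in A_+$ be nonzero. By Lemma~\ref{lem_simple}\eqref{lem_simple_2} there are pairwise orthogonal nonzero positive elements $x_{g,i}\in\her_A(x)$, for $g\in G$ and $1\leq i\leq n$. Repeated use of Lemma~\ref{lem_simple}\eqref{lem_simple_1} gives a nonzero $u\in A_+$ with $u\precsim_A\alpha_g^{-1}(x_{g,i})$ for all $g$ and $i$. Then $y=\sum_g\alpha_g(u)$ is a nonzero element of $B_+$, and
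\[
y\otimes1_n\precsim_A\bigoplus_{g,i}\alpha_g(u)\precsim_A\bigoplus_{g,i}x_{g,i}\precsim_A x .
\]
By Lemma~\ref{lem_simple}\eqref{lem_simple_1}, every nonzero hereditary subalgebra of $B$ or of $M_n(B)$ contains a nonzero positive $w$ with $w\precsim_B y$. Both statements follow.
\end{proof}

\begin{lma}\label{lem_orth}
Let $z\in B_+$ be nonzero and let $\eta>0$. There is a local unit $u$ in $\her_A(z)$ such that $\|\alpha_g(u)\alpha_h(u)\|<\eta$ whenever $g\neq h$.
\end{lma}

\begin{proof}
We may assume that $\|z\|=1$. Apply Definition~\ref{df_wtrp} with $F=\{z\}$, $\ep=1/k$, $x=z$ and $y=0$, and call the resulting elements $f_{g,k}$. They define pairwise orthogonal positive contractions $f_g\in A_\infty$ which commute with $z$ and are permuted by $\alpha$. Their sum $f$ satisfies $\|fzf\|=1$. Now $fzf$ is the orthogonal sum of the translates of $f_1^2z$, so $\|f_1z\|=1$.

The element $f_1z$ is represented by $s_k=z^{1/2}f_{1,k}z^{1/2}\in\her_A(z)$, and the translates of $\kappa_0(f_1z)$ are pairwise orthogonal. So we can take $u=\kappa_0(s_k)$ for any sufficiently large $k$ with $\|s_k\|>1/2$. It acts as a unit on $\kappa_1(s_k)\neq0$.
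\end{proof}

Cuntz subequivalences were transferred from $A$ to $A^\alpha$ by averaging in \cite{AGP21}. We need only the following simple form of this idea.

\begin{lma}\label{lem_avg}
For every nonzero $z\in B_+$ there is a nonzero $x\in A_+$ such that every $b\in B_+$ with $b\precsim_A x$ satisfies $b\precsim_B z$.
\end{lma}

\begin{proof}
Take $u$ from Lemma~\ref{lem_orth} with $\eta=1/(2|G|)$, and a nonzero positive $x\in\her_A(z)$ with $ux=x$. Let $b\in B_+$ satisfy $b\precsim_A x$, and let $\ep>0$. There is $v\in A$ with $v^*v=(b-\ep)_+$ and $vv^*\in\her_A(x)$. Then $uv=v$. Put $w=\sum_g\alpha_g(v)\in B$. We have
\[
w^*w=\sum_g\alpha_g(v)^*\alpha_g(v)+\sum_{g\neq h}\alpha_g(v)^*\,\alpha_g(u)\alpha_h(u)\,\alpha_h(v).
\]
The self-adjoint matrix with zero diagonal and off-diagonal entries $\alpha_g(u)\alpha_h(u)$ has norm at most $1/2$. Hence
\[
w^*w\geq\frac12\sum_g\alpha_g(v^*v)=\frac{|G|}{2}(b-\ep)_+ .
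\]
On the other hand, $ww^*\in B\cap\her_A(z)=\her_B(z)$. So $(b-\ep)_+\precsim_B z$ for every $\ep>0$, as required.
\end{proof}

The next proposition is a variant of \cite[Proposition~3.10]{FG20} in which the subequivalence is implemented by an invariant element.

\begin{prop}\label{prop_tower}
Let $F\subseteq A$ be finite, let $y\in B$ be a positive contraction, and let $e$ be a local unit in $B$. Then there are pairwise orthogonal positive contractions $f_g\in A_\infty$, $g\in G$, with sum $f$, and a contraction $v\in B_\infty$, such that
\begin{enumerate}
\item each $f_g$ commutes with $F$;
\item $\alpha_g(f_h)=f_{gh}$ for $g,h\in G$;
\item $v^*v=y(1-f)y$ and $ev=v$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose a nonzero $z\in B_+$ with $ez=z$. Let $x$ be given by Lemma~\ref{lem_avg}, scaled to have norm one. Apply Definition~\ref{df_wtrp} to $F$, $x$, $y$ and $\ep=1/k$, obtaining elements $f_{g,k}$ with sum $f^{(k)}$. Their classes $f_g\in A_\infty$ satisfy (1) and (2).

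The positive contraction $h_k=|G|^{-1}\sum_g\alpha_g(f^{(k)})$ lies in $B$, and $\|h_k-f^{(k)}\|\leq|G|/k$. By Lemma~\ref{lem_cuntz}\eqref{lem_cuntz_1},
\[
b_k:=\Big(y(1-h_k)y-\frac{|G|+2}{k}\Big)_+\precsim_A\Big(y(1-f^{(k)})y-\frac1k\Big)_+\precsim_A x .
\]
Hence $b_k\precsim_B z$, and there is $v_k\in B$ with $v_k^*v_k=(b_k-1/k)_+$ and $v_kv_k^*\in\her_B(z)$. In particular $ev_k=v_k$. The class $v$ of $(v_k)$ satisfies (3).
\end{proof}

\begin{prop}\label{prop_glue}
Let $b\in\Col_n(B^\sim)$, let $a\in\Col_n(A^\sim)$ be left invertible with $a-b\in\Col_n(A)$, and let $e$ be a local unit in $B$. Then there are $c\in\Col_n((B^\sim)_\infty)$ and a contraction $v\in B_\infty$ such that
\begin{enumerate}
\item\label{glue_1} $\|c-b\|\leq\|a-b\|$, and $c$ is self-adjoint if $a$ and $b$ are;
\item\label{glue_2} if $K\in M_{1,n}(B)$ and $Ka=Kb$, then $Kc=Kb$;
\item\label{glue_3} $ev=v$;
\item\label{glue_4} $c^*c+v^*v$ is invertible.
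\end{enumerate}
\end{prop}

\begin{proof}
If $A$ is unital, put $y=1$. Otherwise, let $\lambda\in\mathbb{C}^n$ be the common scalar part of $a$ and $b$. It is nonzero because $a$ is left invertible. In this case choose a positive contraction $y\in B$ with
\begin{equation}\label{eq_y}
\|(b-\lambda)(1-y)\|+|G|\,\|(a-b)(1-y)\|<\|\lambda\| .
\end{equation}
Take $f_g$ and $v$ from Proposition~\ref{prop_tower}, with $F$ chosen so that every $f_g$ commutes with $y$ and with all entries of $b$ and of the columns $\alpha_h(a-b)$, $h\in G$. Define
\[
c=b+\sum_{g\in G}\alpha_g(a-b)f_g .
\]
This column is invariant, so its entries lie in $(B^\sim)_\infty$. Part \eqref{glue_1} follows from the orthogonality of the $f_g$ and the commutation relations. Part \eqref{glue_2} holds because $K\alpha_g(a-b)=\alpha_g(K(a-b))$, and \eqref{glue_3} holds by the choice of $v$.

Suppose that \eqref{glue_4} fails. Then there are a unital representation of $(A^\sim)_\infty$ and a unit vector $\xi$ with $c\xi=0$ and $v\xi=0$. Put $\zeta=(1-f)\xi$. Since $v^*v=y(1-f)y$, and $f$ commutes with $y$ and with the entries of $c$, we have $y\zeta=0$ and $c\zeta=0$. If $A$ is unital, this says that $\zeta=0$. If not, then
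\[
\|\lambda\|\,\|\zeta\|=\|(c-\lambda)(1-y)\zeta\|\leq\|(c-\lambda)(1-y)\|\,\|\zeta\| ,
\]
and \eqref{eq_y} again forces $\zeta=0$. Thus $f\xi=\xi$.

Put $\xi_g=f_g\xi$. Then $f_g\xi_g=f_gf\xi=\xi_g$, and $f_h\xi_g=0$ for $h\neq g$. Therefore
\[
\alpha_g(a_i)\xi_g=c_i\xi_g=f_gc_i\xi=0\qquad(1\leq i\leq n).
\]
Since $\alpha_g(a)$ is left invertible, $\xi_g=0$. So $\xi=\sum_g\xi_g=0$, a contradiction.
\end{proof}

\section{Fixed point algebras}\label{sec_fixed}

We now estimate the ranks of $B=A^\alpha$, keeping Notation~\ref{nota_standing}. We begin with the stable rank, where the argument is simplest.

\begin{thm}\label{thm_tsr}
We have $\tsr(A^\alpha)\leq\max\{2,\tsr(A)\}$.
\end{thm}

\begin{proof}
Let $n\geq2$ be an integer with $\tsr(A)\leq n$, let $b\in\Col_n(B^\sim)$, and let $\ep>0$. We must approximate $b$ by left invertible columns. If $A$ is nonunital, we may assume that the scalar part of $b$ is nonzero.

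By Lemma~\ref{lem_col}\eqref{lem_col_1}, applied in $A$, the matrix $bb^*$ is not invertible. So $Z=(\ep^2-bb^*)_+$ is nonzero, and $C=\overline{ZM_n(B)Z}$ is a nonzero hereditary subalgebra of $M_n(B)$. It is fine by Lemma~\ref{lem_fine}. Since $C$ annihilates $(bb^*-\ep^2)_+$, every positive contraction $R\in C$ satisfies $\|Rb\|\leq\ep$.

By Lemma~\ref{lem_col}\eqref{lem_col_2}, $b$ is a limit of left invertible columns in $b+\Col_n(A)$. None of them is right invertible. So Proposition~\ref{prop_rows} gives $t\in b+\Col_n(A)$ with $\|t-b\|<\ep$, and a local unit $R$ in $C$, such that $(1-R)t$ is left invertible. Put
\[
a'=(1-R)t\qquad\text{and}\qquad b'=(1-R)b .
\]
Then $a'-b'\in\Col_n(A)$, $\|a'-b'\|<\ep$ and $\|b'-b\|\leq\ep$.

Since $R$ is a local unit, there is $u_0\in\Col_n(B)$ with $\|u_0\|=1$ and $Ru_0=u_0$. Multiplying it on the right by a function of $u_0^*u_0$, we get $u\in\Col_n(B)$ with $Ru=u$ and $u^*u=\kappa_0(u_0^*u_0)$. Thus $u^*u$ is a local unit in $B$, and $u^*a'=u^*b'=0$. Let $c$ and $v$ be given by Proposition~\ref{prop_glue} for $b'$, $a'$ and $e=u^*u$. Then $u^*c=0$. Set
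\[
c'=c+\ep uv .
\]
We have $\|c'-b\|<3\ep$ and $u^*c'=\ep v$. So the left ideal generated by the entries of $c'$ contains $v$, and hence also the entries of $c$. It therefore contains the invertible element $c^*c+v^*v$. Thus $c'$ is left invertible, and Lemma~\ref{lem_col}\eqref{lem_col_3} completes the proof.
\end{proof}

For the real rank we have to add $v^*$ together with $v$. A second entry of the column is used to cancel the effect of $v^*$.

\begin{thm}\label{thm_rr}
We have $\RR(A^\alpha)\leq\max\{1,\RR(A)\}$.
\end{thm}

\begin{proof}
Let $n\geq2$ be an integer with $\RR(A)\leq n-1$, let $b\in\Col_n(B^\sim)$ be self-adjoint, and let $\ep>0$. If $A$ is nonunital, we may assume that the scalar part of $b$ is nonzero. We may also assume that $b$ is not left invertible. Then $Z=(\ep^2-b^*b)_+$ is nonzero, and $C_0=\overline{ZBZ}$ is a nonzero hereditary subalgebra of $B$. Every positive contraction $p\in C_0$ satisfies
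\begin{equation}\label{eq_bp}
\|b_ip\|\leq\ep\qquad(1\leq i\leq n).
\end{equation}

By Lemma~\ref{lem_col}, $b$ is a limit of self-adjoint columns in $b+\Col_n(A)$ which are left invertible but not right invertible. Apply Proposition~\ref{prop_rows} to one of them, with the fine subalgebra $C_0\otimes1_n$. We obtain a self-adjoint $t\in b+\Col_n(A)$ with $\|t-b\|<\ep$, and a local unit $r$ in $C_0$, such that
\begin{equation}\label{eq_rt}
\big((1-r)t_1,\dots,(1-r)t_n\big)\ \text{ is left invertible.}
\end{equation}
Choose a positive $d\in C_0$ with $\|d\|=1$ and $rd=d$. Put $p=\kappa_0(d)$ and $q=\kappa_1(d)$. Then $rp=p$, $pq=q$, and $q$ is a local unit in $B$. Define self-adjoint columns $a'$ and $b'$ by
\[
a_i'=(1-p)t_i(1-p)+\ep\delta_{i2}\,p,\qquad b_i'=(1-p)b_i(1-p)+\ep\delta_{i2}\,p .
\]
Then $b'\in\Col_n(B^\sim)$, $a'-b'\in\Col_n(A)$ and $\|a'-b'\|<\ep$. By \eqref{eq_bp}, $\|b_i'-b_i\|\leq3\ep$ for all $i$.

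We claim that $a'$ is left invertible. Let $J$ be the left ideal of $A^\sim$ generated by its entries. Since $(1-r)p=0$, we have $(1-r)a_i'=(1-r)t_i(1-p)$. So $1-p\in J$ by \eqref{eq_rt}. But then $\ep p=a_2'-(1-p)t_2(1-p)$ lies in $J$ as well, and the claim follows.

Let $c$ and $v$ be given by Proposition~\ref{prop_glue} for $b'$, $a'$ and $e=q$. Since $qa_i'=qb_i'=\ep\delta_{i2}\,q$, we have
\[
qc_1=0,\qquad qc_2=\ep q,\qquad qv=v .
\]
Consider the self-adjoint column
\[
c'=\big(c_1+\ep(v+v^*),\,c_2,\dots,c_n\big),
\]
and let $I$ be the left ideal of $(B^\sim)_\infty$ generated by its entries. From $qc_2=\ep q$ we get $q\in I$, and so $v^*=v^*q\in I$. From $qc_1'=\ep v+\ep qv^*$ we then get $v\in I$. It follows that $c_1\in I$. So $I$ contains the invertible element $c^*c+v^*v$, and $c'$ is left invertible. Finally, $\|c_i'-b_i\|<6\ep$ for all $i$, and Lemma~\ref{lem_col}\eqref{lem_col_3} completes the proof.
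\end{proof}

It remains to treat real rank zero, where the column has only one entry. As in the proof of \cite[Theorem~3.11]{FG20}, we replace one level of the tower by a projection commuting with a finite dimensional subalgebra. This projection is not approximately central, but it does not need to be. The remainder is absorbed by a $2\times2$ matrix argument which is familiar from tracial approximation; compare \cite{EN08}.

\begin{thm}\label{thm_rr0}
If $A$ has real rank zero, then so does $A^\alpha$.
\end{thm}

\begin{proof}
We first show that $\her_B(z)$ contains a nonzero projection for every nonzero $z\in B_+$. Take $u$ from Lemma~\ref{lem_orth} with $\eta=1/(8|G|^2)$. Since $\RR(A)=0$, there is a nonzero projection $p\in\her_A(z)$ with $up=p$. Then $s=\sum_g\alpha_g(p)$ is a positive element of $\her_B(z)$ with $\|s\|\geq1$ and $\|s^2-s\|\leq1/8$. Functional calculus gives the desired projection.

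In particular, $B$ contains a nonzero projection $p_0$. By \cite[Proposition~4.2]{FG20}, the weak tracial Rokhlin property passes to invariant hereditary subalgebras, so the action on $p_0Ap_0$ has it. The algebra $p_0Ap_0$ has real rank zero, and its fixed point algebra $p_0Bp_0$ is Morita equivalent to $B$. Real rank zero is invariant under Morita equivalence \cite[Theorem~3.8]{BP91}. So we may assume that $A$ is unital.

Let $b\in B$ be self-adjoint and not invertible, and let $\ep>0$. Choose a nonzero projection $q\in\her_B((\ep^2-b^2)_+)$. Then $\|bq\|\leq\ep$, so $b'=(1-q)b(1-q)$ satisfies $\|b'-b\|\leq2\ep$. Since $(1-q)A(1-q)$ has real rank zero, there are pairwise orthogonal projections $p_1,\dots,p_m\in A$ with sum $1-q$, and nonzero real numbers $\lambda_1,\dots,\lambda_m$, such that
\[
a=\sum_{j=1}^m\lambda_jp_j\qquad\text{satisfies}\qquad\|a-b'\|<\ep .
\]
Take $f_g$ and $v$ from Proposition~\ref{prop_tower}, applied to $F=\{p_1,\dots,p_m\}$, to $y=1$, and to the local unit $q$. Thus $v^*v=1-f$ and $qv=v$.

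The algebra $A_\infty$ has real rank zero. So there are projections $e_j\in\her_{A_\infty}(f_1p_j)$ with $\|(1-e_j)f_1p_j\|<1/2$. Their sum $e$ is a projection in $\her_{A_\infty}(f_1)$ with
\[
e\leq1-q,\qquad ea=ae=\sum_j\lambda_je_j,\qquad \|(1-e)f_1(1-q)\|<1/2 .
\]
The projections $\alpha_g(e)$ are pairwise orthogonal. Put
\[
\bar e=\sum_g\alpha_g(e),\qquad r=1-q-\bar e,\qquad d=\sum_g\alpha_g(ea).
\]
These elements lie in $B_\infty$, and $d$ is self-adjoint and invertible in $\bar eB_\infty\bar e$. Since $b'$ is invariant, $\|\bar eb'-d\|\leq|G|\ep$. As $rd=0$ and $b'=\bar eb'+rb'\bar e+rb'r$, we get
\begin{equation}\label{eq_split}
\|b'-d-rb'r\|\leq2|G|\ep .
\end{equation}

The element $h=(1-e)f_1(1-q)(1-e)$ is positive, has norm less than $1/2$, and lies in $\her_{A_\infty}(f_1)$. Its translates are pairwise orthogonal, so
\[
rfr=r\Big(\sum_g\alpha_g(h)\Big)r\leq\tfrac12r .
\]
Hence $(vr)^*(vr)\geq\frac12r$. Polar decomposition of $vr$ gives $w\in B_\infty$ with $w^*w=r$ and $ww^*\leq q$. Set
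\[
c=d+\big(rb'r+\ep(w+w^*)\big)+\ep(q-ww^*).
\]
The three summands are self-adjoint and lie in the corners cut down by $\bar e$, $r+ww^*$ and $q-ww^*$. These projections are orthogonal and add up to $1$. The middle summand corresponds to the matrix $\left(\begin{smallmatrix}rb'r&\ep r\\ \ep r&0\end{smallmatrix}\right)$, which is invertible in $M_2(rB_\infty r)$. So $c$ is invertible. By \eqref{eq_split}, $\|c-b\|\leq(2|G|+3)\ep$. Now apply Lemma~\ref{lem_col}\eqref{lem_col_3}.
\end{proof}

\section{Crossed products}\label{sec_cross}

The crossed product is itself a fixed point algebra, so the results of the previous section apply to it. Together with them, the next theorem proves Theorems~\ref{thm_intro_rr} and \ref{thm_intro_tsr}.

\begin{thm}\label{thm_cross}
Let $\alpha$ be an action of a finite group $G$ on a simple C*-algebra $A$, and suppose that it has the weak tracial Rokhlin property. Put $N=|G|$. Then:
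\begin{enumerate}
\item $\RR(A\rtimes_\alpha G)\leq\RR(M_N(A))$;
\item if $A$ has real rank zero, then so does $A\rtimes_\alpha G$;
\item if $n\geq2$ and $\tsr(A)\leq n$, then $\tsr(A\rtimes_\alpha G)\leq\lceil(n-1)/N\rceil+1$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\rho$ be the right regular representation of $G$, and let $\beta=\alpha\otimes\mathrm{Ad}(\rho)$, an action on $A\otimes M_N$. The regular representation of the crossed product identifies it with $(A\otimes M_N)^\beta$. By \cite[Theorem~4.5]{FG20}, the tensor product of $\alpha$ with any action on a simple C*-algebra has the weak tracial Rokhlin property. In particular $\beta$ has it.

Part (1) now follows from Theorems~\ref{thm_rr} and \ref{thm_rr0}. Part (2) follows from (1), since real rank zero passes to matrix algebras \cite{BP91}. For (3), \cite[Theorems~4.4 and 6.1]{Ri83} give
\[
\tsr(M_N(A))\leq\tsr(M_N(A^\sim))\leq\lceil(n-1)/N\rceil+1 .
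\]
The right hand side is at least $2$, so Theorem~\ref{thm_tsr} gives the result.
\end{proof}

\begin{cor}
Let $\alpha$ be an action of a countably infinite locally finite group $\Gamma$ on a simple C*-algebra $A$. Suppose that its restriction to each finite subgroup has the weak tracial Rokhlin property. If $A$ has real rank zero, then so does $A\rtimes_\alpha\Gamma$. If $A$ has finite stable rank, then $\tsr(A\rtimes_\alpha\Gamma)\leq2$.
\end{cor}

\begin{proof}
Write $\Gamma$ as an increasing union of finite subgroups $G_k$. Then $A\rtimes_\alpha\Gamma$ is the direct limit of the algebras $A\rtimes_\alpha G_k$, and $|G_k|\to\infty$. Apply Theorem~\ref{thm_cross}, and use that real rank zero and upper bounds on the stable rank pass to direct limits \cite{BP91, Ri83}.
\end{proof}

We close by showing that our hypothesis is compatible with arbitrarily large ranks.

\begin{eg}\label{eg_vill}
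Let $n\geq3$. Villadsen \cite{Vi99} constructed a simple unital algebra $V=\varinjlim(V_i,\varphi_i)$ with $\tsr(V)=n$ and $\RR(V)\geq n-1$. Each $V_i$ is homogeneous, with stable rank at most $n$. Each $\varphi_i$ is an orthogonal sum $\varphi_i'+\varphi_i''$, where $\varphi_i'$ is induced by a coordinate projection and $\varphi_i''$ is a sum of point evaluations tensored with line bundles. For every $i$, the evaluation points used at later stages project onto a dense subset of the spectrum of $V_i$.

Let $A$ be the direct limit of the algebras $V_i\oplus V_i$ under the unital maps
\[
(x,y)\longmapsto\big(\varphi_i'(x)+\varphi_i''(y),\ \varphi_i'(y)+\varphi_i''(x)\big).
\]
By the density of the evaluation points, a nonzero element of $V_i\oplus V_i$ has, at some later stage, one component which vanishes nowhere. At the next stage both components vanish nowhere. So $A$ is simple.

Exchanging the two summands defines an action $\alpha$ of $\Z/2\Z$ on $A$ with $A^\alpha\cong V$. The central projections $(1,0)$ and $(0,1)$ of $V_i\oplus V_i$ show that $\alpha$ has the Rokhlin property, and hence the weak tracial Rokhlin property. We have $\tsr(A)\leq n$ by construction. Theorems~\ref{thm_tsr} and \ref{thm_rr} therefore give
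\[
\tsr(A)=\tsr(A^\alpha)=n\qquad\text{and}\qquad\RR(A)\geq\RR(A^\alpha)\geq n-1 .
\]
\end{eg}

\end{document}
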